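\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{thminner}{Theorem}
\newenvironment{manualtheorem}[1]{\renewcommand\thethminner{#1}\thminner}{\endthminner}
\newtheorem{probinner}{Problem}
\newenvironment{manualproblem}[1]{\renewcommand\theprobinner{#1}\probinner}{\endprobinner}
\newtheorem{suppinner}{Supplement}
\newenvironment{manualsupplement}[1]{\renewcommand\thesuppinner{#1}\suppinner}{\endsuppinner}
\newtheorem{corinner}{Corollary}
\newenvironment{manualcorollary}[1]{\renewcommand\thecorinner{#1}\corinner}{\endcorinner}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
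\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}

\title[Derived Torelli theorems for Quot schemes]{Derived Torelli theorems for Mori fibre spaces and Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_d(E,C)$ be the Quot scheme of length $d$ quotients of a rank $r$ vector bundle $E$ on a smooth projective curve $C$, with $r,d\ge 2$. We prove that the derived category of $Q_d(E,C)$ determines $d$, $C$ and $\PP_C(E)$, in every genus and for every $E$. This strengthens the Torelli theorem of Bansal--Sarkar--Vats. In genus different from $1$ we also find all Fourier--Mukai partners of $Q_d(E,C)$. There is no nontrivial partner outside an explicit list in genus $0$ and $2$, and each Quot scheme on the list has exactly one, a flop. The main ingredient is a reconstruction theorem valid in all dimensions: a smooth Mori fibre space is determined by its derived category as soon as its canonical bundle is ample on one multisection.
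\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\mathbb C$. For a smooth projective variety $X$, let $D^b(X)$ be its bounded derived category of coherent sheaves. A \textit{Fourier--Mukai partner} of $X$ is a smooth projective variety $Y$ with a $\mathbb C$-linear exact equivalence $D^b(Y)\simeq D^b(X)$. It is \textit{nontrivial} if $Y\not\cong X$. We start from the following problem.

\begin{manualproblem}{1}\label{p1}
Find geometric conditions under which $X$ has no nontrivial Fourier--Mukai partner.
\end{manualproblem}

Bondal and Orlov \cite{BO} showed that ampleness of $K_X$ or $-K_X$ is such a condition. It was weakened by Favero \cite{Fav} and by Ito and Olander \cite{IO}, whose hypotheses still exclude curves on which $K_X$ has degree zero. When $K_X$ or $-K_X$ is big, Kawamata \cite{Kaw} proved that every partner is $K$-equivalent to $X$, but it need not be isomorphic to $X$.

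Our first result allows $K$-trivial curves and does not ask $-K_X$ to be nef or big. A \textit{Mori fibre space} is a contraction $\varphi\colon X\to B$ of projective varieties, of relative Picard rank $1$, such that $\dim B<\dim X$ and $-K_X$ is $\varphi$-ample.

\begin{manualtheorem}{A}\label{A}
Let $\varphi\colon X\to B$ be a Mori fibre space with $X$ smooth, and let $b\colon B\to A$ be a morphism to an abelian variety, possibly a point. Suppose there is a closed subvariety $S\subset X$ with $\varphi(S)=B$ such that $K_X$ is ample on every fibre of $S\to A$. Then the following hold:
\begin{enumerate}
\item Every $K$-equivalence from $X$ to a smooth projective variety is an isomorphism.
\item If $A$ is a point, or if $\Aut^0(X)$ contains no nonzero abelian subvariety, then $X$ has no nontrivial Fourier--Mukai partner.
\end{enumerate}
\end{manualtheorem}

\begin{manualcorollary}{A}\label{corA}
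The following varieties have no nontrivial Fourier--Mukai partner:
\begin{enumerate}
\item a smooth Mori fibre space $X$ over a curve, if $-K_X$ is not nef;
\item a projective bundle $\PP_B(E)$ over any smooth projective variety, if $E$ has rank $r\ge2$ and a line bundle quotient $L$ with $\omega_B\otimes\det E\otimes L^{-r}$ ample.
\end{enumerate}
\end{manualcorollary}

Now let $E$ be a vector bundle of rank $r\ge2$ on a smooth projective curve $C$. Let $Q_d(E,C)$ be the Quot scheme of its torsion quotients of length $d\ge2$. Bansal, Sarkar and Vats \cite{BSV} classified the isomorphisms between such Quot schemes, extending \cite{BDH} and \cite{Gan}. In particular, they showed that $Q_d(E,C)$ determines the projective bundle $\PP_C(E)\to C$. The categorical form of their question is the following.

\begin{manualproblem}{2}\label{p2}
Does $D^b(Q_d(E,C))$ determine $C$ and $\PP_C(E)$? What are the Fourier--Mukai partners of $Q_d(E,C)$?
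\end{manualproblem}

The known semiorthogonal decomposition of $D^b(Q_d(E,C))$ has components $D^b(C^{(d_1)}\times\dots\times C^{(d_r)})$, which do not depend on $E$; see \cite{Toda} and \cite{MN}. Nevertheless, the first question always has a positive answer.

\begin{manualtheorem}{B}\label{B}
For $i=1,2$, let $E_i$ be a vector bundle of rank at least $2$ on a smooth projective curve $C_i$, and let $d_i\ge2$. Then the following are equivalent:
\begin{enumerate}
\item $D^b(Q_{d_1}(E_1,C_1))\simeq D^b(Q_{d_2}(E_2,C_2))$.
\item $d_1=d_2$, and there is an isomorphism $\PP_{C_1}(E_1)\to\PP_{C_2}(E_2)$ over an isomorphism $C_1\to C_2$.
\end{enumerate}
\end{manualtheorem}

The assumption $d_i\ge2$ is needed, since Uehara \cite{Ueh} found non-isomorphic derived equivalent ruled surfaces over an elliptic curve. For moduli spaces of stable bundles, the analogue of Problem \ref{p2} was recently studied by Zuo \cite{Zuo}. There the fibres of the Albanese map are Fano, which usually fails for Quot schemes when $d$ is large.

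We answer the second question whenever $C$ is not elliptic.

\begin{manualtheorem}{C}\label{C}
Let $E$ be a vector bundle of rank $r\ge2$ on a smooth projective curve $C$ of genus $g\neq1$, and let $d\ge2$. Then $Q=Q_d(E,C)$ has a nontrivial Fourier--Mukai partner if and only if, up to twisting $E$ by a line bundle, one of the following holds:
\begin{enumerate}
\item $g=0$ and $E=\OO\oplus\OO(2)$;
\item $g=0$, $d=2$ and $E=\OO^{\oplus2}\oplus\OO(1)$;
\item $g=0$, $d=3$ and $E=\OO^{\oplus3}$;
\item $g=0$, $d=2$ and $E=\OO^{\oplus4}$;
\item $g=2$, $d\ge3$ and $E$ is stable of rank $2$ and degree $0$.
\end{enumerate}
In these cases there is exactly one nontrivial partner up to isomorphism, and it is a flop of $Q$.
\end{manualtheorem}

Thus in genus at least $3$, the derived category determines $Q_d(E,C)$ among all smooth projective varieties. The proof also extends the classification of isomorphisms in \cite[Theorem B]{BSV} to $K$-equivalences.

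\begin{manualsupplement}{C}\label{suppC}
In the notation of Theorem \ref{B}, suppose $C_1$ is not elliptic. Then every $K$-equivalence $Q_{d_1}(E_1,C_1)\dashrightarrow Q_{d_2}(E_2,C_2)$ is an isomorphism.
\end{manualsupplement}

Like Kawamata \cite{Kaw}, we study an equivalence through the support of its kernel. The new step is Lemma \ref{key}. The support moves a subvariety on which $K_X$ is ample along $K$-trivial curves, and the larger subvariety swept out is still finite over $B$. This is impossible if one starts from a multisection.

We prove Theorem \ref{A} in \S3 and Theorem \ref{C} in \S4. In \S5 we prove a derived Torelli theorem for the Kummer-Quot schemes of \cite{BSV}, and deduce Theorem \ref{B} in genus $1$. We do not classify all partners in genus $1$, and we do not compute groups of autoequivalences.

\section{Preliminaries}

We fix some conventions.
\begin{itemize}
\item $\PP(E)$ parametrizes one-dimensional quotients. A curve in a variety is irreducible and complete.
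\item $N^1(X)$ is the space of $\mathbb Q$-Cartier divisors modulo numerical equivalence $\equiv$.
\item For a closed set $Z\subset X\times Y$ and $y\in Y$, we write $Z_y=\{v\in X:(v,y)\in Z\}$.
\item If $X$ and $Y$ are smooth and projective, we call $Z$ a \textit{crepant correspondence} if it surjects onto both factors and the pullbacks of $K_X$ and $K_Y$ have the same degree on every curve in $Z$. In that case every curve in $Z_y$ is $K_X$-trivial.
\end{itemize}

\subsection{$K$-equivalences}
A birational map of smooth projective varieties is a \textit{$K$-equivalence} if the closure of its graph is a crepant correspondence. By the negativity lemma \cite[Lemma 3.39]{KM}, it is an isomorphism in codimension one. We use such maps to identify divisor classes on the two sides. An isomorphism in codimension one which takes an ample class to an ample class is an isomorphism.

\begin{lemma}\label{negative}
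Let $f\colon X\dashrightarrow Y$ be a $K$-equivalence with graph $Z$, and let $H$ be the transform on $X$ of a very ample divisor $H_Y$. If $f$ is not an isomorphism, then $\Bs|H|\neq\emptyset$. For each $v\in\Bs|H|$ there are $y\in Y$ and a curve $\Gamma\subset X$ with $\{v\}\cup\Gamma\subset Z_y$ and $H\cdot\Gamma<0$.
\end{lemma}

\begin{proof}
If $|H|$ is free, then $f$ is a small birational morphism onto a smooth variety, hence an isomorphism.

Let $p$ and $q$ be the projections from the normalization of $Z$ to $X$ and $Y$. We have $p^*H\sim q^*H_Y+F$, where $F$ is an effective $q$-exceptional Cartier divisor with support $p^{-1}(\Bs|H|)$. Pick $y\in q(p^{-1}(v))$. It suffices to show that $F$ is not nef on $q^{-1}(y)$.

Suppose it is. Since $Y$ is smooth, there is a $q$-exceptional divisor $F'$ with $-F'$ $q$-ample. For each rational $\varepsilon>0$, the divisor $F-\varepsilon F'$ is ample on $q^{-1}(y)$, hence $q$-ample over a neighbourhood of $y$. The negativity lemma gives $F\le\varepsilon F'$ over this neighbourhood. For small $\varepsilon$ this fails along any component of $F$ meeting $q^{-1}(y)$.
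\end{proof}

\subsection{Supports of Fourier--Mukai kernels}\label{kernels}
Let $\Phi\colon D^b(Y)\to D^b(X)$ be an equivalence with kernel $\mathcal P$, and let $Z\subset X\times Y$ be the support of $\mathcal P$. Then $\dim X=\dim Y$, and $Z$ is a crepant correspondence. Each $Z_y=\operatorname{Supp}\Phi(\OO_y)$ is connected, and $Z$ is also the support of the kernel of $\Phi^{-1}$. See \cite{Kaw} or \cite[\S6.2]{Huy}.

By Rouquier \cite{Rou}, conjugation by $\Phi$ gives an isomorphism of algebraic groups
\[
\Aut^0(Y)\times\Pic^0(Y)\cong\Aut^0(X)\times\Pic^0(X).
\]
By Popa and Schnell \cite{PS}, $\dim\Pic^0(X)=\dim\Pic^0(Y)$. Let $G\subset\Aut^0(X)$ be the projection of the image of $\Pic^0(Y)$, and define $G'\subset\Aut^0(Y)$ symmetrically. These are abelian varieties, and one is trivial if and only if the other is. Since $\OO_y$ is invariant under $\Pic^0(Y)$, each $Z_y$ is $G$-invariant. So $Z$ is invariant under $G\times G'$.

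The next lemma is known; compare \cite{LO} for (i) and \cite{Kaw} for (ii).

\begin{lemma}\label{support}
\textup{(i)} If $G$ is trivial, each $Z_y$ lies in a fibre of the Albanese map of $X$.

\textup{(ii)} If some $Z_y$ is finite, then $Z$ contains the graph of a $K$-equivalence $X\dashrightarrow Y$.
\end{lemma}

\begin{proof}
(i) For each $\alpha\in\Pic^0(X)$ there is $\beta\in\Pic^0(Y)$ with $\mathcal P\otimes\alpha\cong\mathcal P\otimes\beta$. Let $T$ be the normalization of a curve in $Z_y\times\{y\}$. Some cohomology sheaf of $\mathcal P$ pulls back to a sheaf of rank $k>0$ on $T$. Taking determinants shows that $\alpha^{k}|_T$ is trivial for all $\alpha$. Hence $\Pic^0(X)\to\Pic^0(T)$ is zero, and the Albanese map contracts $T$. Now use that $Z_y$ is connected.

(ii) For general $y$, the set $Z_y$ is finite and connected, hence a point. Distinct $y$ give distinct points, because two nonzero complexes supported at the same point are never orthogonal. Since $\dim X=\dim Y$, the component of $Z$ dominating $Y$ is the graph of a birational map.
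\end{proof}

\subsection{Divisors on the Quot scheme}\label{divisors}
Let $C$ have genus $g$, let $E$ have rank $r\ge2$ and degree $e$, and let $Q=Q_d(E,C)$ with $d\ge2$. This is a smooth projective variety of dimension $rd$. We write its points as subsheaves $V\subset E$. Let
\[
Q\xrightarrow{\ \varphi\ }C^{(d)}\xrightarrow{\ b\ }A:=\Pic^d(C)
\]
be the Hilbert--Chow and Abel--Jacobi maps. Then $a=b\circ\varphi$ is the Albanese map of $Q$.

Let $x$ be the pullback to $Q$ of the ample divisor $p+C^{(d-1)}$, where $p\in C$. Let $h$ be the class of the line bundle with fibres $\det H^0(E/V)$. By \cite{GS1} and \cite{GS2}, the map $\varphi$ is flat with integral fibres, $h$ is $\varphi$-ample, and $\Pic Q=\varphi^*\Pic C^{(d)}\oplus\mathbb Zh$. Since $N^1(C^{(d)})=\mathbb Qx+b^*N^1(A)$, the classes $h$ and $x$ span $N^1(Q)$ modulo $a^*N^1(A)$. We write $\equiv_A$ for equality modulo $a^*N^1(A)$.

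The fibre of $\varphi$ over a reduced divisor is $(\PP^{r-1})^d$. A \textit{vertical line} is a curve $\ell$ in such a fibre which is a line in one factor and a point in the others. It satisfies $h\cdot\ell=1$, $x\cdot\ell=0$ and $-K_Q\cdot\ell=r$. In particular, $\varphi$ is a Mori fibre space.

Suppose $d>g$. By an \textit{Albanese fibre} we mean a general fibre $X$ of $a$ if $g\ge2$, and any fibre if $g\le1$. It is smooth (see \cite[\S5]{BSV} for $g=1$), and it maps onto a base point free linear system $|D|\cong\PP^{d-g}$. The universal divisor over $|D|$ is irreducible, so the generic fibre of $X\to|D|$ is the Weil restriction of $\PP^{r-1}$ along a field extension of degree $d$. It follows that $X$ is rational, that its vertical lines form an irreducible family, and that $\Pic X=\mathbb Zh\oplus\mathbb Zx$.

\subsection{Sections of the Hilbert--Chow morphism}
As in \cite{GS2}, a line bundle quotient $E\to L$ gives a section $\sigma_L$ of $\varphi$, sending $D$ to the kernel $V$ of $E\to L|_D$. If $N=\ker(E\to L)$, we have
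\begin{equation}\label{ext}
0\longrightarrow N\longrightarrow V\longrightarrow L(-D)\longrightarrow0 .
\end{equation}
Applying $\Hom(-,L|_D)$ shows that the normal bundle of this section is the secant bundle $(N^\vee\otimes L)^{[d]}$. Here $M^{[d]}$ denotes the bundle on $C^{(d)}$ with fibres $H^0(M|_D)$.

Let $\lambda$ be a line in a linear system $|D|\subset C^{(d)}$. The universal divisor in $C\times\lambda$ has class $\OO(D)\boxtimes\OO(1)$, so $\deg M^{[d]}|_\lambda=\chi(M(-D))$. Also $-K_{C^{(d)}}\cdot\lambda=d-g+1$. Hence
\begin{equation}\label{Ksection}
K_Q\cdot\sigma_L(\lambda)=(r-2)d+r(g-1)-(r\deg L-e).
\end{equation}
Moreover $h\cdot\sigma_L(\lambda)=\deg L-d-g+1$ and $x\cdot\sigma_L(\lambda)=1$. So whenever such a line $\lambda$ exists,
\begin{equation}\label{canonical}
-K_Q\equiv_A rh+(2d-e)x .
\end{equation}

Let $s(E)$ be the minimum of $r\deg L-e$ over all line bundle quotients. Call $L$ \textit{minimal} if it attains this minimum. For such $L$, the number \eqref{Ksection} equals
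\[
\kappa:=(r-2)d+r(g-1)-s(E).
\]

\begin{lemma}\label{list}
If $\kappa\le0$, then up to a twist of $E$ one of the following holds:
\begin{enumerate}
\item[(a)] $g=0$, and either $\kappa<0$ or we are in one of the cases \textup{(1)--(4)} of Theorem \ref{C};
\item[(b)] $g=1$, $r=2$ and $E$ is semistable;
\item[(c)] $g=1$, $r=3$, $d=2$ and $E$ is stable of degree $1$;
\item[(d)] $g=2$, $r=2$ and $E$ is stable with trivial determinant.
\end{enumerate}
In the cases \textup{(1)--(5)} of Theorem \ref{C} we have $\kappa=0$.
\end{lemma}

\begin{proof}
If $g=0$, twist so that $E=\bigoplus\OO(a_i)$ with $\min a_i=0$. Then $s(E)=-e$ and $\kappa=(r-2)(d-1)+e-2$, which vanishes exactly in the cases (1)--(4).

In general $s(E)\le(r-1)g$ by \cite{MS}, so $\kappa\ge(r-2)(d-1)+g-2$. For $g\ge2$, the condition $\kappa\le0$ thus means $g=r=s(E)=2$. This is (d), and then $\kappa=0$. For $g=1$ it means either $r=2$ and $s(E)\ge0$, which is (b), or $r=3$ and $d=s(E)=2$. In the last case we can assume $e=1$. If $E$ were not stable, it would have a quotient bundle of rank at most $2$ and degree at most $0$. By \cite{MS} it would then have a line bundle quotient of degree at most $0$, contradicting $s(E)=2$.
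\end{proof}

We keep these normalizations of $E$ whenever $\kappa\le0$. Note that \eqref{canonical} holds in all these cases.

\subsection{Curves contracted by the Albanese map}
In this subsection we assume $g\ge1$ and $\kappa\le0$.

\begin{lemma}\label{general}
A general $V\in Q$ is semistable. It is stable if $r=3$, or if $g=2$ and $d\in\{3,4\}$.
\end{lemma}

\begin{proof}
A general $V$ is given by $d$ general points of $\PP_C(E)$.

Let $r=2$. A line subbundle of $V$ saturates to a line subbundle of $E$ of degree $e/2-j$, with $j\ge0$. The corresponding section of $\PP_C(E)$ has self-intersection $2j$. If it contains $k$ of the $d$ points, the subbundle of $V$ has degree $\mu(V)+k-j-d/2$. As the points are general, $k$ is at most the largest $h^0$ of a line bundle of degree $2j$. Thus $k\le\max(1,2j)$. But $k>j+d/2$ and $k\le d$ would give $k>\max(1,2j)$. So $V$ is semistable, and it is stable if its degree is odd. If $g=2$ and $d=4$, then $j\ge1$ and $k\le\max(2,2j-1)$, which excludes $k=j+2\le4$.

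Let $r=3$, so that $\deg V=-1$. If $V$ is not stable, it has a proper subbundle of degree at least $0$, and hence a subsheaf $N\in\Pic^0(C)$. Each $N\in\Pic^0(C)$ has a unique nonzero map to $E$ up to scalar. That this map factors through $V$ is one condition on each of the two points. So it fails for all $N$ when $V$ is general.
\end{proof}

\begin{lemma}\label{theta}
Let $T$ be a smooth projective curve and $T\to Q$ a morphism contracted by $a$. Let $\cV=(V_t)$ be the corresponding bundle on $C\times T$. Put $m=x\cdot T$ and $\Delta=2rc_2(\cV)-(r-1)c_1(\cV)^2$. Then
\begin{equation}\label{degree}
-K_Q\cdot T=\tfrac12\Delta+m\bigl(d-r(g-1)\bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If some $V_t$ is semistable, then $\Delta\ge0$. If in addition $\Delta=0$, all $V_t$ are semistable and $S$-equivalent.
\item[(ii)] If $T=\PP^1$, $\Delta=0$ and some $V_t$ is stable, then $r\mid m$ and $\cV\cong V_t\boxtimes\OO(-m/r)$.
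\item[(iii)] Modulo $a^*N^1(A)$, the class $-K_Q-(d-r(g-1))x$ is that of an effective $\mathbb Q$-divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\det\cV$ is an external product of bidegree $(e-d,-m)$, so $\Delta=2(d-e)m-2r\operatorname{ch}_2(\cV)$. Grothendieck--Riemann--Roch gives $h\cdot T=-\operatorname{ch}_2(\cV)+(1-g)m$. Now \eqref{degree} follows from \eqref{canonical}.

By Faltings \cite{Fal}, a bundle $V_0$ is semistable if and only if $H^*(V_0\otimes R)=0$ for some nonzero bundle $R$. Given such $V_0\in Q$ and $R$, the locus $\Theta_R=\{V:H^0(V\otimes R)\ne0\}$ is an effective divisor not containing $V_0$. Its class is $\rk(R)h+\deg(R)x$. Since $\mu(R)=g-1+(d-e)/r$, this is a positive multiple of the class in (iii). With Lemma \ref{general}, this proves (iii).

Taking $V_0=V_t$ gives $\Delta\ge0$. If $\Delta=0$, then $T$ misses $\Theta_R$, so all $V_t$ are semistable. The theta divisor is ample on the moduli space of semistable bundles with fixed determinant, so $T$ maps to a point of that space. This proves (i). In (ii) all $V_t$ are then isomorphic and simple, so $\cV$ is an external product.
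\end{proof}

\subsection{Transforms of vertical lines}

\begin{lemma}\label{lines}
Let $X$ and $X'$ be Albanese fibres of $Q_d(E,C)$ and $Q_{d'}(E',C')$, where both curves have genus $g$ and $E'$ has rank $r'\ge2$. Let $f\colon X\dashrightarrow X'$ be an isomorphism in codimension one which is not an isomorphism. A general vertical line $\ell'$ of $X'$ lies in the open set where $f^{-1}$ is an isomorphism, and we regard it as a curve in $X$. Put $m=x\cdot\ell'$.
\begin{enumerate}
\item[(i)] We have $m\ge1$ and $-K_X\cdot\ell'=r'$. The class $x'$ of $X'$ generates the classes of degree $0$ on $\ell'$.
\item[(ii)] Suppose $d=d'=g+1$ and $m=1$. Then $\ell'=\sigma_L(|D|)$ for a quotient $L$ of $E$ with
\[
r\deg L-e=r'+(r-2)d+r(g-1).
\]
If $\Ext^1(E,L)=0$, then $g=1$ and $C\cong C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertical lines are free, so a general one avoids any given closed set of codimension $2$. In (i), only $m\ge1$ needs proof. If $m=0$, then $x=x'$. So $-K+nx$ is ample on both sides for $n\gg0$, and $f$ is an isomorphism, contrary to assumption.

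In (ii), $\ell'$ is a section of $X$ over the pencil $|D|$. The universal divisor over $|D|$ is isomorphic to $C$, so $\ell'$ gives a rational section of $\PP_C(E)\to C$. This section is a quotient $L$ with $\ell'=\sigma_L(|D|)$, and \eqref{Ksection} gives its degree.

Small deformations of $\ell'$ in $X$ are again vertical lines of $X'$. If $\Ext^1(E,L)=0$, it follows that the family of vertical lines of $X'$ is birational to a projective bundle over $\Pic^{\deg L}(C)$. On the other hand, a vertical line singles out a point of $C'$, and this point determines the divisor in the pencil. So the same family is birational to the product of $C'$ and a projective space. Thus the Jacobian of $C$ is birational to $C'$.
\end{proof}

\section{Reconstruction of Mori fibre spaces}

This section contains the proofs of Theorem \ref{A} and Corollary \ref{corA}. Both parts of the theorem rest on the following lemma.

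\begin{lemma}\label{key}
Let $\varphi\colon X\to B$ be a Mori fibre space with $X$ smooth, and $Z\subset X\times Y$ a crepant correspondence. Let $W\subset X$ be a closed subvariety on which $K_X$ is ample. Suppose that for each $w\in W$ we are given $y_w\in Y$ and a curve $\Gamma_w\subset X$ with $\{w\}\cup\Gamma_w\subset Z_{y_w}$. Then there is a closed subvariety $W'\subset X$ such that
\[
\dim\varphi(W')>\dim W,
\]
and such that the curves $\Gamma_w$ contained in $W'$ have dense union in $W'$.
\end{lemma}

\begin{proof}
Consider the closed set
\[
I=\{(w,v)\in W\times X:\ w,v\in Z_y\text{ for some }y\in Y\},
\]
with projections $p_1$ and $p_2$. Every curve in $I$ is the image of a curve of triples $(w,v,y)$. As $Z$ is crepant, $p_1^*K_X$ and $p_2^*K_X$ have the same degree on it.

Suppose $\varphi\circ p_2$ contracts a curve in $I$. On this curve $p_2^*K_X$ has degree at most $0$, with equality only if $p_2$ is constant. Also $p_1^*K_X$ has degree at least $0$, with equality only if $p_1$ is constant. So both projections are constant, which is absurd. Hence $\varphi\circ p_2\colon I\to B$ is finite.

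Take the closure in $I$ of the union of the curves $\{w\}\times\Gamma_w$. Let $I'$ be an irreducible component of it which dominates $W$. Those of the curves which lie in $I'$ have dense union in $I'$, and $p_1$ contracts them. So $\dim I'>\dim W$, and $W'=p_2(I')$ has the required properties.
\end{proof}

\textit{Proof of Theorem \ref{A}:} Put $a=b\circ\varphi$. Since $K_X$ is negative on the curves contracted by $\varphi$, the map $\varphi|_S$ is finite.

(1) Let $f\colon X\dashrightarrow Y$ be a $K$-equivalence which is not an isomorphism, and let $Z$ and $H$ be as in Lemma \ref{negative}. The map $a\circ f^{-1}$ is a morphism, so each $Z_y$ lies in a fibre of $a$. Write
\[
H\equiv-cK_X+\varphi^*\Lambda,\qquad \Lambda\in N^1(B).
\]
We have $c>0$, because $H$ is big and the curves contracted by $\varphi$ cover $X$. If $\Gamma$ is a curve given by Lemma \ref{negative}, then $K_X\cdot\Gamma=0$, so $\varphi^*\Lambda\cdot\Gamma<0$.

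Hence some fibre of $b$ contains a subvariety $T$ of positive dimension such that $\Lambda|_T$ is not big. Choose $T$ of maximal dimension with this property. Let $W$ be an irreducible component of $S\cap\varphi^{-1}(T)$ mapping onto $T$. Then $W\to T$ is finite and $K_X|_W$ is ample.

If some member of $|H|$ did not contain $W$, then $\varphi^*\Lambda|_W\equiv(H+cK_X)|_W$ would be big, and so would $\Lambda|_T$. Therefore $W\subset\Bs|H|$. Lemma \ref{negative} now gives curves $\Gamma_w$ as in Lemma \ref{key}, with $\varphi^*\Lambda\cdot\Gamma_w<0$. They lie in the same fibre of $a$ as $W$.

Let $W'$ be given by Lemma \ref{key}. Then $\varphi(W')$ lies in a fibre of $b$ and contains a dense union of $\Lambda$-negative curves. So $\Lambda$ is not big on $\varphi(W')$. Since $\dim\varphi(W')>\dim T$, this contradicts the choice of $T$.

(2) Let $Y$ be a partner of $X$, and $Z$ the support of the kernel of an equivalence. Each $Z_y$ lies in a fibre of $a$. This is trivial if $A$ is a point, and follows from Lemma \ref{support}(i) otherwise.

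Suppose no $Z_y$ is finite. Fix $\xi\in b(B)$, and let $W$ be a component of $S\cap a^{-1}(\xi)$ with $\dim W=\dim b^{-1}(\xi)$. Each $w\in W$ lies in some $Z_y$, which contains a curve. Lemma \ref{key} then gives $W'\subset a^{-1}(\xi)$ with $\dim\varphi(W')>\dim b^{-1}(\xi)$, a contradiction.

So some $Z_y$ is finite. By Lemma \ref{support}(ii), $Y$ is $K$-equivalent to $X$, and $Y\cong X$ by (1). \qed

\textit{Proof of Corollary \ref{corA}:} Apply Theorem \ref{A} with $A$ a point. In (1), take for $S$ a curve with $K_X\cdot S>0$. In (2), take the section given by $L$, on which the canonical bundle is $\omega_B\otimes\det E\otimes L^{-r}$. \qed

\begin{remark}
In contrast with \cite{BO}, a variety as in Theorem \ref{A} can have autoequivalences which do not send points to points. Let $B$ be a surface with $K_B$ ample and $p_g=q=0$, and let $X=\PP_B(\OO\oplus\omega_B)$. Then $K_X$ is ample on one of the two obvious sections. The other has normal bundle $\omega_B$, so its structure sheaf is a spherical object.
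\end{remark}

\section{Fourier--Mukai partners of Quot schemes}

In this section $g\ne1$. We prove Theorem \ref{C} and Supplement \ref{suppC} together, and then deduce Theorem \ref{B} for $g\neq1$.

\textit{Proof of Theorem \ref{C} and Supplement \ref{suppC}:}
By \cite[Corollary B]{BSV}, $\Aut^0(Q)=\Aut^0(\PP_C(E))$. This group is affine, as $g\ne1$.

If $\kappa>0$, apply Theorem \ref{A} to $S=\sigma_L(C^{(d)})$ with $L$ minimal. The fibres of $S\to A$ are projective spaces, and $K_Q$ is ample on them by \eqref{Ksection}. So $Q$ has no nontrivial partner, and every $K$-equivalence from $Q$ is an isomorphism.

From now on let $\kappa\le0$, so that we are in case (a) or (d) of Lemma \ref{list}. Call a curve in $Q$ \textit{null} if it is $K_Q$-trivial and contracted by $a$. The class $x$ has positive degree on every null curve.

\begin{claim}\label{nef}
Assume $(g,d)\ne(2,2)$. Then $-K_Q$ is $a$-nef and $a$-big. If $\kappa<0$, there are no null curves. If $\kappa=0$, the null curves are exactly the curves in the spaces $\sigma_L(|D|)$ with $L$ minimal.
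\end{claim}

\begin{proof}
\underline{\textbf{Case 1: $g=0$.}} Since $V\supset E(-D)$, we have $V=\bigoplus\OO(v_i)$ with all $v_i\ge-d$. So $V\mapsto H^0(V(d-1))$ defines a morphism $\gamma$ from $Q$ to a Grassmannian of subspaces of $H^0(E(d-1))$. It pulls back the Pl\"ucker class to $h+(d-1)x$; compare \cite{GS2}.

If all $v_i>-d$, then $V(d-1)$ is globally generated, so $V$ is the only point in its fibre of $\gamma$. Otherwise $V=N\oplus\OO(-d)$ with $\deg N=e$. Then $L=E/N\cong\OO$ is minimal and $V=\sigma_L(D)$. Here $N$ is a direct summand of $E$, and $\gamma(V)=H^0(N(d-1))$ determines it. Thus $\gamma$ is birational onto its image, and its nontrivial fibres are the spaces $\sigma_L(\PP^d)$ with $L$ minimal. The claim follows, since \eqref{canonical} reads
\[
-K_Q\equiv r\bigl(h+(d-1)x\bigr)-\kappa x .
\]

\underline{\textbf{Case 2: $g=2$ and $d\ge3$.}} The class $x-\varepsilon K_Q$ is $a$-ample for small $\varepsilon>0$. So $-K_Q$ is $a$-big by Lemma \ref{theta}(iii).

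Let $T\to Q$ be as in Lemma \ref{theta}, with $m>0$. If some $V_t$ is semistable, then $-K_Q\cdot T\ge m(d-2)>0$. Otherwise there is a saturated invertible subsheaf $\mathcal N\subset\cV$ of degree $-j$ on $C\times\{t\}$, where $1\le j<d/2$. Let $-n$ be its degree on $\{p\}\times T$. We have $n\ge0$, as $\mathcal N$ embeds in the pullback of $E$. The Hodge index theorem gives
\[
\Delta\ \ge\ -\bigl(2c_1(\mathcal N)-c_1(\cV)\bigr)^2\ \ge\ -2(d-2j)(m-2n).
\]
By \eqref{degree},
\[
-K_Q\cdot T\ \ge\ 2(j-1)m+2(d-2j)n\ \ge\ 0 .
\]
If $K_Q\cdot T=0$, then $j=1$ and $n=0$. So $\mathcal N$ is the pullback of a fixed subbundle $N\subset E$ of degree $-1$, and $T$ maps to $\sigma_{E/N}(|D|)$.
\end{proof}

A general point $v\in Q$ lies on no null curve. This follows from Claim \ref{nef} and its proof, or, if $g=d=2$, from the fact that a general fibre of $a$ is $\PP^1\times\PP^1$. Let $Y$ be a partner of $Q$, and choose $y$ with $v\in Z_y$. The set $Z_y$ is connected, and all its curves are null by Lemma \ref{support}(i). So $Z_y=\{v\}$. By Lemma \ref{support}(ii), every partner of $Q$ is $K$-equivalent to $Q$.

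Now let $f\colon Q\dashrightarrow Y$ be a $K$-equivalence which is not an isomorphism. The class $H$ of Lemma \ref{negative} is positive on vertical lines and negative on some null curve. Hence
\begin{equation}\label{H}
H\equiv_A-cK_Q-c'x\qquad\text{with }c,c'>0 .
\end{equation}
So null curves exist, and they all lie in $\Bs|H|$, which has codimension at least $2$. This excludes $\kappa<0$. The next claim excludes $g=d=2$.

\begin{claim}
If $g=d=2$, the divisor $\varphi^{-1}(|\omega_C|)$ is covered by null curves.
\end{claim}

\begin{proof}
Let $V$ be a point of this divisor, so that $\det V\cong\omega_C^{-1}$. If $V$ is not stable, it contains a line bundle $N$ of degree $-1$. Then it lies on the null curve $\sigma_{E/N}(|\omega_C|)$.

Let $V$ be stable. The determinant is a nondegenerate $\omega_C$-valued quadratic form on $V^\vee\otimes E$. By Mumford \cite{Mum}, the parity of $h^0$ is constant in families of such bundles. Deforming $E$ to $\OO^{\oplus2}$ with trivial determinant, we see that $h^0(V^\vee\otimes E)$ is even, hence at least $2$. By stability every nonzero map $V\to E$ is injective. So a pencil of such maps gives a curve through $V$ with $\cV=V\boxtimes\OO(-1)$. It is null by \eqref{degree}.
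\end{proof}

Only the cases (1)--(5) of the theorem remain, and we assume from now on that one of them holds.

\begin{claim}\label{flop}
There is a $K$-equivalence $Q\dashrightarrow Q^+$, not an isomorphism, such that $Q^+$ is a Fourier--Mukai partner of $Q$.
\end{claim}

\begin{proof}
We construct a standard flop in a family and restrict it to a fibre. Choose a smooth quasi-projective variety $U$ and a family of bundles $(E_u)_{u\in U}$ with $E_0=E$ and surjective Kodaira--Spencer maps. Shrink $U$ so that $s(E_u)\ge s(E)$ for all $u$. Let $\cQ\to U$ be the relative Quot scheme.

Let $\cB\to U$ be the relative Quot scheme of rank one quotients $E_u\to L$ with $r\deg L-e=s(E)$. All of these are line bundles. The scheme $\cB$ is smooth, because it is smooth over the smooth stack of bundles with a subbundle. Put $k=d-g\ge1$. Every $|D|$ has dimension $k$, since $d\ge2g-1$.

\underline{\textbf{Step 1: The normal bundle.}} Write $N=\ker(E_u\to L)$ and $M=N^\vee\otimes L$. For degree reasons, $\Hom(N',L(-D))=0$ for the kernel $N'$ of any point of $\cB$ over $u$. Together with \eqref{ext}, this shows that $(L,D)\mapsto\sigma_L(D)$ is injective. It also shows that $H^0(M)\to H^0(M|_D)$ is injective, so this map is a closed embedding $\cB\times C^{(d)}\to\cQ$. Its image $\cZ$ is a $\PP^k$-bundle over $\cB\times A$, with fibres $P=\sigma_L(|D|)$. Since $\dim\cB=\dim U+\chi(M)$ and $\kappa=0$, the codimension of $\cZ$ is
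\[
(r-1)d-\chi(M)=h^1(M(-D))=(r-1)(d+g-1)-s(E)=k+1 .
\]

At $V=\sigma_L(D)$, the obstruction to deforming $N$ inside $V$ is a linear map
\[
T_V\cQ\longrightarrow\Ext^1(N,V/N)=H^1(M(-D))
\]
which vanishes on $T_V\cZ$. Its composite with $H^1(M(-D))\to H^1(M)$ is surjective, by the choice of $U$. On $\Hom(V,L|_D)$ it is, up to sign, the composite
\[
\Hom(V,L|_D)\twoheadrightarrow H^0(M|_D)\longrightarrow H^1(M(-D)),
\]
whose image is the kernel of the map to $H^1(M)$. So the obstruction map is surjective, and it identifies the normal space of $\cZ$ with $H^1(M(-D))$. Along $P$, the quotients $V/N$ form the family $L(-D)\boxtimes\OO(-1)$. Therefore
\[
N_{\cZ/\cQ}|_P\cong\OO(-1)^{\oplus(k+1)} .
\]

\underline{\textbf{Step 2: The flop.}} By Claim \ref{nef}, $-K_{\cQ}$ is nef and big over $U\times A$. The relative base point free theorem \cite[Theorem 3.24]{KM} gives a contraction $\pi\colon\cQ\to\overline{\cQ}$ whose nontrivial fibres are the spaces $P$.

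Let $\widetilde{\cQ}$ be the blow-up of $\cQ$ along $\cZ$. Its exceptional divisor $\mathcal D$ has fibres $P\times P^+\cong\PP^k\times\PP^k$ over $\cB\times A$. On these fibres, $-\mathcal D-x$ restricts to $\OO(0,1)$ and $-K_{\widetilde{\cQ}}$ restricts to $\OO(k,k)$. So the same theorem contracts the first factor, giving $\widetilde{\cQ}\to\cQ^+$ and a projective morphism $\pi^+\colon\cQ^+\to\overline{\cQ}$. Since $\mathcal D|_{P\times P^+}=\OO(-1,-1)$, the Fujiki--Nakano criterion shows that $\widetilde{\cQ}\to\cQ^+$ is a smooth blow-down. This is a standard flop. The canonical classes of $\cQ$ and $\cQ^+$ agree on $\widetilde{\cQ}$, and $x$ restricts to $\OO(-1)$ on $P^+$.

The map $\cQ^+\to U$ is smooth. Indeed, suppose the pullback of a nonzero cotangent vector of $U$ vanishes at a point of $P^+$. Then it vanishes on the tangent space of $\cB$. So it defines conormal vectors along $P$ and along $P^+$, both given by one bilinear form in $H^0(P\times P^+,\OO(1,1))$. Since $\cQ\to U$ is smooth, it vanishes nowhere on $P$. Hence the form is nondegenerate, and it vanishes nowhere on $P^+$, a contradiction.

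Let $Q^+$ be the fibre of $\cQ^+$ over $0$. It is a smooth projective variety, $K$-equivalent to $Q$. The fibre $\cB_0$ has dimension $0,1,2,3$ in the cases (1)--(4). In case (5) it has dimension at most $1$. Otherwise $h^0(M)=2$ along a component, so that $M\cong\omega_C$ and $N$ is constant there. Then $\dim\Hom(N,E)\ge3$, and some nonzero map $N\to E$ vanishes at a point, contradicting stability. In all cases the flopped loci thus have codimension at least $2$ in $Q$ and $Q^+$. As $x$ is nef on $Q$ but not on $Q^+$, the map $Q\dashrightarrow Q^+$ is not an isomorphism.

\underline{\textbf{Step 3: The equivalence.}} Standard flops induce derived equivalences by \cite{BO95}. We use the tilting argument of \cite{VdB}, which passes to the fibre. Put $\mathcal T=\bigoplus_{j=0}^k\OO(jx)$ on both $\cQ$ and $\cQ^+$.

The conormal bundles of $P$ and $P^+$ are filtered by copies of $\OO$ and $\OO(1)$. By the theorem on formal functions, $\OO(jx)$ has no higher direct images under $\pi$ or $\pi^+$ for $|j|\le k$. For the same reason, $\OO(x)$ on $\cQ$ and $\OO(-x)$ on $\cQ^+$ are relatively globally generated. They are also relatively ample, and the fibres have dimension at most $k$. By \cite[Lemma 3.2.2]{VdB}, the restrictions of $\mathcal T$ to $Q$ and $Q^+$ are generators locally over $\overline{\cQ}$.

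The algebras $\pi_*\mathcal End\,\mathcal T$ and $\pi^+_*\mathcal End\,\mathcal T$ coincide, because the flop is an isomorphism in codimension one. Call this algebra $\mathcal A$. By base change, the derived direct images of $\mathcal End\,\mathcal T|_Q$ and $\mathcal End\,\mathcal T|_{Q^+}$ are both $\mathcal A\otimes^{L}_{\OO_U}\mathbb C(0)$. This complex lies in degrees $\ge0$ and in degrees $\le0$, so it is a sheaf of algebras $\mathcal A_0$. Thus both restrictions of $\mathcal T$ are relative tilting bundles, and $D^b(Q)\simeq D^b(\operatorname{coh}\mathcal A_0)\simeq D^b(Q^+)$.
\end{proof}

Let $Q\dashrightarrow Y$ be any $K$-equivalence which is not an isomorphism. Since $-K_Q$ is nef over $A$, so is $-K_Y$. By \eqref{H}, the class $-K-\varepsilon x$ is then ample over $A$ on $Y$, for all small $\varepsilon>0$. The same holds on $Q^+$. Hence $Y\cong Q^+$.

The next claim completes the proof of the supplement. Taking $Q'=Q$, it also shows that $Q^+\not\cong Q$, which completes the proof of the theorem.

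\begin{claim}\label{notquot}
Let $Q'=Q_{d'}(E',C')$, where $d'\ge2$ and $E'$ has rank $r'\ge2$. Then every $K$-equivalence $f\colon Q\dashrightarrow Q'$ is an isomorphism.
\end{claim}

\begin{proof}
Suppose not. Then $C'$ has genus $g$ and $rd=r'd'$. Applying the above to $f^{-1}$ shows that $Q'$ is also in the list (1)--(5). The restriction of $f$ to Albanese fibres is a $K$-equivalence $X\dashrightarrow X'$. It is not an isomorphism, by \eqref{H}, as $X$ contains null curves. Let $\ell'$ and $m$ be as in Lemma \ref{lines}.

\underline{\textbf{Case 1: $g=0$.}} Evaluation at $d$ general points of $\PP_C(E)$ shows that the natural map
\[
\textstyle\bigwedge^dH^0(E(n))\longrightarrow H^0(Q,\OO(h+nx))
\]
is injective. By \eqref{canonical}, $r(h+nx)\equiv-K_Q-(2d-e-rn)x$. Since the curves $\ell'$ cover a dense subset of $Q$, we get
\begin{equation}\label{bound}
m(2d-e-rn)\le r'\qquad\text{whenever }h^0(E(n))\ge d .
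\end{equation}
In case (1), take $n=\lceil d/2\rceil-2$. This gives $r'\ge d+1$, whereas $r'=2d/d'\le d$. So neither $Q$ nor, by symmetry, $Q'$ is in case (1).

The cases (2), (3), (4) have dimensions $6,9,8$, so $Q$ and $Q'$ are in the same case. Take $n=0$. In case (3), \eqref{bound} reads $6m\le3$, which is false. In the cases (2) and (4), it forces $m=1$ and $h\cdot\ell'=0$, so $h=x'$. But $h$ has at least $6$ independent sections, while $x'$ has $3$.

\underline{\textbf{Case 2: $g=2$.}} Here $r=r'=2$ and $d=d'\ge3$. By Lemmas \ref{general} and \ref{theta}, applied to $\ell'$,
\[
2=\tfrac12\Delta+m(d-2),\qquad\Delta\ge0 .
\]
So $d\le4$, and a general $V$ is stable.

Suppose $\Delta>0$. Then $d=3$ and $m=1$. In Lemma \ref{lines}(ii) we have $\deg L=2$, and $\Ext^1(E,L)^\vee=\Hom(L\otimes\omega_C^{-1},E)=0$. That lemma now gives $g=1$, a contradiction.

Suppose $\Delta=0$. By Lemma \ref{theta}(ii), $m=2$, $d=3$ and $\cV\cong V\boxtimes\OO(-1)$. So the three curves $\ell'$ through a general point $V$ come from three distinct pencils in $\Hom(V,E)$. Hence $\dim\Hom(V,E)\ge3$, and $\ell'$ deforms nontrivially while passing through $V$. This is impossible, since $\ell'$ has trivial normal bundle.
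\end{proof}

This proves Theorem \ref{C} and Supplement \ref{suppC}. \qed

\textit{Proof of Theorem \ref{B} for $g\ne1$:} The implication $(2)\Rightarrow(1)$ is clear in every genus. Assume (1). The two curves have the same genus $g$ by \cite{PS}. If $g\ne1$, the two Quot schemes are $K$-equivalent by Theorem \ref{C}, hence isomorphic by Supplement \ref{suppC}. By \cite[Supplement B and Theorem B]{BSV}, isomorphic Quot schemes of rank and length at least $2$ satisfy (2). \qed

\section{Derived Torelli theorem for Kummer-Quot schemes}

In this section all curves are elliptic. The Albanese fibres of $Q_d(E,C)$ are then the Kummer-Quot schemes of \cite{BSV}, for the various choices of origin on $C$. By \cite[Supplement B$'$ and Theorem B$'$]{BSV}, two isomorphic Kummer-Quot schemes of rank and length at least $2$ satisfy condition (2) of Theorem \ref{B}. We strengthen this as follows.

\begin{manualtheorem}{B$'$}\label{Bprime}
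Let $X$ and $X'$ be Albanese fibres of $Q_d(E,C)$ and $Q_{d'}(E',C')$, where $C$ and $C'$ are elliptic and $d,d'$ and the ranks $r,r'$ are at least $2$. Suppose $X$ and $X'$ are derived equivalent or $K$-equivalent. Then $d=d'$, and $\PP_C(E)\cong\PP_{C'}(E')$ over an isomorphism $C\cong C'$.
\end{manualtheorem}

\begin{proof}
If $\kappa>0$, apply Theorem \ref{A} to $X\to|D|$, with $A$ a point and $S=\sigma_L(|D|)$ for a minimal $L$. It gives $X\cong X'$, and we are done. So we may assume that both sides are in case (b) or (c) of Lemma \ref{list}.

These bundles are semihomogeneous. Hence natural automorphisms permute the Albanese fibres transitively, and Lemma \ref{general} holds in each fibre. By Lemma \ref{theta}, a general point of $X$ lies on no $K$-trivial curve. So in the derived equivalent case some $Z_y$ is a point. By Lemma \ref{support}(ii), we always have a $K$-equivalence $X\dashrightarrow X'$.

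We may assume it is not an isomorphism. For the curve $\ell'$ of Lemma \ref{lines},
\[
r'=\tfrac12\Delta+md,\qquad\Delta\ge0 .
\]
As $r'\le3$, we get $m=1$. If $r'=2$, then $d=2$ and $\Delta=0$, and Lemma \ref{theta}(ii) excludes $r=3$. By symmetry, $r=r'$ and $d=d'=2$ in all cases.

\underline{\textbf{Case 1: $r=3$.}} In Lemma \ref{lines}(ii) we have $\deg L=2$, so $\Ext^1(E,L)=0$ and $C\cong C'$. By \cite{Ati}, a stable bundle of rank $3$ and degree $1$ on $C$ is unique up to twist. So $\PP_C(E)\cong\PP_{C'}(E')$.

\underline{\textbf{Case 2: $r=2$.}} Lemma \ref{lines}(ii) gives $2\deg L-e=2$, so we can assume $e=0$. An unstable $V\in X$ contains a line bundle $N$ of degree $0$, so it lies on the $K$-trivial curve $\sigma_{E/N}(|D|)$. The movable class $x'$ is a positive multiple of $-K_X-2x$, so it is negative on these curves. Hence the unstable locus has codimension at least $2$ in $X$, and therefore in every Albanese fibre of $Q_2(E,C)$.

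Conjugate tensoring with a line bundle of degree $\pm1$ by the Fourier--Mukai transform of $C$. For one choice of sign we get an autoequivalence $\Psi$ of $D^b(C)$ acting by
\[
(\mathrm{rank},\deg)\longmapsto(\mathrm{rank}+\deg,\ \deg).
\]
It takes semistable sheaves to shifts of semistable sheaves. Also $\Psi(E)\cong E$, since the transform of $E$ is a shifted torsion sheaf.

For semistable $V\in X$, we have $\Psi(V)=\tau[-1]$ with $\tau$ torsion of length $2$, and $W=\Psi(E/V)$ is a semistable bundle of rank $2$ and degree $2$. The shifts are forced by the nonzero maps $V\to E\to E/V$. We obtain an exact sequence
\[
0\longrightarrow E\longrightarrow W\longrightarrow\tau\longrightarrow0 .
\]
Thus $W^\vee\subset E^\vee$ is a point of $Q_2(E^\vee,C)=Q_2(E,C)$. The construction works in families and is reversible. It therefore identifies the semistable locus of $X$ with that of an Albanese fibre $X''$ of $Q_2(E,C)$.

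We get an isomorphism in codimension one $X''\dashrightarrow X'$. The Hilbert--Chow image of $W^\vee$ is the divisor of $\tau$, which depends only on the $S$-equivalence class of $V$. This class is constant along $\ell'$, as $\Delta=0$. By Lemma \ref{lines}(i), the map $X''\dashrightarrow X'$ must be an isomorphism. The result of \cite{BSV} quoted above now applies to $X''$ and $X'$.
\end{proof}

\textit{Proof of Theorem \ref{B} for $g=1$:} Call the two Quot schemes $Q$ and $Q'$. Let $\Phi\colon D^b(Q')\to D^b(Q)$ be an equivalence, and let $\mathcal P,Z,G,G'$ be as in \S\ref{kernels}. By Theorem \ref{Bprime}, it suffices to find a $K$-equivalence between Albanese fibres.

The groups $G$ and $G'$ are both trivial or both elliptic curves. In the second case $G$ acts transitively on $A$, because the subgroup of $\Aut^0(Q)=\Aut^0(\PP_C(E))$ acting trivially on $A$ is affine. The same holds for $G'$.

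\begin{claim}\label{orbit}
If $v\in Q$ is general and $v\in Z_y$, then $Z_y=G\cdot v$.
\end{claim}

\begin{proof}
Let $\Sigma\subset Q$ be the closed set of points at which some $Z_y$ has dimension greater than $\dim G$. For $v\in\Sigma$, that $Z_y$ contains a curve through $v$ which is contracted by $a$. For trivial $G$ this uses Lemma \ref{support}(i). If $\kappa>0$ and $L$ is minimal, Lemma \ref{key} shows that $\sigma_L(|D|)\not\subset\Sigma$. If $\kappa\le0$, Lemma \ref{theta} shows that $\Sigma$ contains no semistable $V$. In both cases $\Sigma\ne Q$.

For $v\notin\Sigma$, the orbit $G\cdot v$ is an irreducible component of $Z_y$. All components are $G$-invariant, so no other one meets it. As $Z_y$ is connected, the claim follows.
\end{proof}

If $G$ is trivial, Lemma \ref{support}(ii) gives a $K$-equivalence $Q\dashrightarrow Q'$. It restricts to a $K$-equivalence between general fibres of the Albanese maps.

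Let $G$ and $G'$ be elliptic curves, and let $Z_1$ be a component of $Z$ dominating $Q$. It is $G'$-invariant, so $\dim Z_1\ge\dim Q+1$. By Claim \ref{orbit}, its general fibres over its image in $Q'$ are curves. Hence $Z_1$ dominates $Q'$. Applying the claim on both sides, we see that $Z$ induces a bijection between general $G$-orbits in $Q$ and general $G'$-orbits in $Q'$.

The generic fibre $O$ of $Z_1\to Q'$ is a smooth curve of genus $1$ over $F=\mathbb C(Q')$. The restriction of $\Phi(\OO_{Q'})^\vee\otimes\mathcal P$ to $Q\times\operatorname{Spec}F$ is supported on $O$. Its Euler characteristic over $F$ is
\[
\chi\bigl(\Phi(\OO_{Q'}),\Phi(\OO_y)\bigr)=\chi(\OO_{Q'},\OO_y)=1 .
\]
By d\'evissage and Riemann--Roch, $O$ has a divisor of degree $1$, and hence an $F$-point. This point is a rational map $u\colon Q'\dashrightarrow Q$ with $u(y)\in Z_y$.

A general Albanese fibre $X'$ of $Q'$ is rational, so $u$ maps it into an Albanese fibre $X$ of $Q$. The image meets a general $G$-orbit, so $u\colon X'\dashrightarrow X$ is dominant. In the same way, after translating by $G$ and $G'$, we get a dominant map $u'\colon X\dashrightarrow X'$ with graph in $Z$.

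For general $y\in X'$, the point $u'(u(y))$ lies in $(G'\cdot y)\cap X'$. So $u'\circ u$ is given by one of the finitely many elements of $G'$ preserving $X'$. Thus $u\colon X'\dashrightarrow X$ is birational. Its graph lies in $Z$, and the canonical classes of $X$ and $X'$ are restricted from $Q$ and $Q'$. Therefore $u$ is a $K$-equivalence. \qed

\end{document}
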